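# Exact onset and speed of traveling waves in the minimal nonreciprocal Cahn–Hilliard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase-separating field coupled anti-reciprocally to a conserved diffusive field forms traveling waves. Their onset and speed have so far been obtained from local dispersion relations and sharp-interface approximations. Here we derive both from the full equations. A Lyapunov functional shows that the known onset line is a sharp nonlinear threshold in any dimension. A sum rule shows that the interface mode gives strict bounds on the speed of every periodic wave. Our central result is that long waves are limit cycles of a planar Liénard oscillator, whose period fixes the product of speed and wavelength. For equal mixtures, we prove that these waves exist at every coupling that admits traveling waves at all. At strong coupling and slow diffusion, the product saturates at $3-2\ln 2$. Finally, we prove that the long waves are unstable in an explicit parameter range, which limits the multistability of wavelengths seen in simulations.

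## I. Introduction

Nonreciprocal cross-diffusion can set phase-separated patterns in motion [1,2]. The nonreciprocal Cahn–Hilliard (NRCH) equations that describe this effect arise generically in systems with two conservation laws [3]. Brauns and Marchetti [4] studied their minimal version. They predicted the onset and speed of fully nonlinear waves by evaluating the dispersion relation at the interfaces, and their simulations indicated that all wavelengths are stable.

Several other works address these questions. Frohoff-Hülsmann *et al.* [5] gave a variance criterion for the drift bifurcation of a stationary state. Gomez, Mori and Strikwerda [6] derived a modified Mullins–Sekerka problem by formal asymptotics and computed speeds and stability thresholds of wave trains. Zhou and Frey [7] obtained an implicit velocity law from a sharp-interface ansatz in a dual reaction–diffusion system. Şengül [8] rigorously classified small-amplitude waves near the conserved-Hopf onset, although his reduction does not cover the minimal model. To our knowledge, there has been no existence proof for the fully nonlinear waves and no speed law that is controlled at arbitrary coupling. We provide both.

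### A. Minimal nonreciprocal Cahn–Hilliard equations

We study

$$
\begin{aligned}
\partial_t\phi&=\nabla^2\mu, & \mu&=\phi^3-\phi-\kappa\nabla^2\phi-a\psi,\\
\partial_t\psi&=\nabla^2\nu, & \nu&=a\phi+D\psi,
\end{aligned}\tag{1}
$$

with $a,D,\kappa>0$. In the notation of Ref. [4], $a=-\tilde D$, $D=D_{22}$ and $D_{11}=-1$. The mean $\bar\phi$ is a parameter, and we set $\bar\psi=0$ without loss of generality. Reference [4] predicts that waves of wavelength $\lambda$ appear for $a>D$, with speed

$$
v\approx\frac{2\pi}{\lambda}\,\frac{\sqrt{a^2-D^2}}{1-\bar\phi^2}.\tag{2}
$$

Throughout, we use

$$
b=\frac{a^2}{D},\qquad f(\phi)=\phi^3-(1-b)\phi,\qquad \phi_*=\sqrt{\max(1-b,0)},\tag{3}
$$

where $\pm\phi_*$ are the binodal densities of stationary patterns. We also set $V(\phi)=\int_0^\phi f$ and introduce the potential

$$
u=\mu+\frac aD\,\nu=f(\phi)-\kappa\nabla^2\phi.\tag{4}
$$

### B. Summary of results and outline

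*A nonlinear threshold (Sec. II).* For $a\le D$, no sustained time dependence is possible. For $a>D$, every stationary pattern in a periodic box is unstable.

*Bounds on the speed (Sec. III).* For equal mixtures, Eq. (2) is a strict lower bound at every wavelength. The phase velocity of the interface mode is a strict upper bound.

*The speed law (Sec. IV).* Waves exist for all large $\lambda$ and obey $v\lambda\to DT$, where $T$ is the period of an explicit planar oscillator. No small coupling or small amplitude is assumed. Both Eq. (2) and the square-wave approximation can miss this limit by an arbitrarily large factor.

*A limit to multistability (Sec. V).* These waves are unstable for large $\lambda$ whenever $3\phi_*^2+2a<1+D$.

The longer proofs are given in Appendices A–C.

## II. A sharp threshold for time-dependent states

**Result 1.** *Consider Eq. (1) in any dimension.*

*(i) Let $a\le D$, on a bounded domain with periodic or no-flux boundaries. Every solution that stays bounded together with its derivatives approaches the set of stationary states. In particular, there are no traveling or standing waves.*

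*(ii) Let $a>D$, in a periodic box with smallest nonzero wavenumber $q_1$. Every nonuniform stationary state has a real growth rate $\sigma\ge(b-D)q_1^2>0$.*

To prove (i), we write Eq. (1) as

$$
\partial_t\phi=\nabla^2\Big(u-\frac aD\nu\Big),\qquad \partial_t\nu=\nabla^2\big(au+(D-b)\nu\big).
$$

Consider the functional

$$
\mathcal E=\int\Big[V(\phi)+\frac\kappa2|\nabla\phi|^2+\frac{\nu^2}{2D}\Big],
$$

which is bounded below. The cross terms cancel in its time derivative, leaving

$$
\frac{d\mathcal E}{dt}=-\int|\nabla u|^2-\Big(1-\frac{a^2}{D^2}\Big)\int|\nabla\nu|^2.\tag{5}
$$

Late time translates of the solution converge along subsequences to solutions with constant $\mathcal E$, and these have $\nabla u=0$. If $a<D$, they also have $\nabla\nu=0$ and are stationary. If $a=D$, then $\partial_t\nu=0$. Hence $\partial_t\phi=-\nabla^2\nu$ is independent of time, and it must vanish because $\phi$ is bounded.

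To prove (ii), we eliminate $\psi$. A Fourier mode with wavenumber $q\neq0$ that evolves at rate $\omega q^2$ has $\mu_q=-\omega\phi_q$ and $\psi_q=-a\phi_q/(\omega+D)$. Therefore

$$
(\mu+a\psi)_q=-m(\omega)\phi_q,\qquad m(\omega)=\omega+\frac{a^2}{\omega+D}.\tag{6}
$$

It follows that $\sigma>0$ is a growth rate exactly when the self-adjoint operator

$$
H(\sigma)=3\phi^2-1+\kappa q^2+m(\sigma/q^2),
$$

projected on functions of zero mean, has a kernel. Here functions of $q$ act as Fourier multipliers.

In a stationary state $u$ is constant. Any nonzero derivative $\chi=\partial_j\phi$ thus satisfies $(3\phi^2-1+b+\kappa q^2)\chi=0$. Moreover,

$$
m(\omega)-b=\frac{\omega(\omega+D-b)}{\omega+D}\le0\qquad\text{for }0\le\omega\le b-D.
$$

Hence $\int\chi H\chi\le0$ at $\sigma=(b-D)q_1^2$. For large $\sigma$ we have $H\ge2\sqrt{\kappa\sigma}-1>0$. The lowest eigenvalue of $H$ is continuous in $\sigma$, so it vanishes at some $\sigma\ge(b-D)q_1^2$. ∎

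Arguments of this type are known for nonconserved activator–inhibitor systems [9,10]. Here the two parts meet exactly on the line of exceptional points found in Ref. [4].

## III. The interface mode bounds the wave speed

From now on we work in one dimension.

**Result 2.** *A nonuniform $\lambda$-periodic traveling wave with $v\ne0$ can exist only if $a>D$ and $D+\frac34\bar\phi^2<1$. Its speed obeys*

$$
\frac{2\pi}{\lambda}\sqrt{a^2-D^2}\;<\;|v|\;<\;\sqrt{\frac{1-D-\frac34\bar\phi^2}{\kappa}}\;\sqrt{a^2-D^2}.\tag{7}
$$

For a profile $\phi(x-vt)$, Eq. (6) applies with $\omega=-iv/q$. For $q\neq0$ it gives

$$
(\phi^3-\phi)_q+\Big[\kappa q^2+Dw_q-\frac{iv}{q}(1-w_q)\Big]\phi_q=0,\qquad w_q=\frac{a^2q^2}{D^2q^2+v^2}.\tag{8}
$$

We first take the scalar product of Eq. (8) with $\partial_x\phi$. Only the last term survives, so

$$
\sum_{q\ne0}w_q|\phi_q|^2=\sum_{q\ne0}|\phi_q|^2.\tag{9}
$$

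Thus $\phi$ and $\psi$ have equal variance. This is the onset condition of Ref. [5], and it holds for every traveling wave.

Next we take the scalar product with $\phi-\bar\phi$ and use Eq. (9). With brackets denoting spatial averages,

$$
\kappa\langle(\partial_x\phi)^2\rangle+\big\langle(\phi-\bar\phi)^2(\phi^2+\phi\bar\phi+\bar\phi^2)\big\rangle=(1-D)\langle(\phi-\bar\phi)^2\rangle.
$$

Let $Q^2$ be the average of $q^2$ with weights $|\phi_q|^2$. We have $\phi^2+\phi\bar\phi+\bar\phi^2\ge\frac34\bar\phi^2$, with equality at only one value of $\phi$. Hence $\kappa Q^2<1-D-\frac34\bar\phi^2$.

The function $w_q$ is increasing and concave in $q^2$, and by Eq. (9) its weighted average is one. Jensen's inequality gives $w_Q\ge1$, that is, $v^2\le(a^2-D^2)Q^2$. This proves the necessary conditions and the upper bound.

Monotonicity gives $w_{2\pi/\lambda}\le1$, which is the lower bound. Equality would require a pure sinusoid. That is impossible, because the third harmonic of $\phi^3$ would violate Eq. (8). ∎

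For $\bar\phi=0$, the lower bound is Eq. (2). The upper bound is the phase velocity of the marginal mode $q_+=\sqrt{(1-D)/\kappa}$. The two bounds merge at $\lambda=2\pi/q_+$, which explains why the interface mode is accurate for short waves. Long waves require a different description.

## IV. Long waves are limit cycles

### A. Reduction to a planar oscillator

By reflection symmetry we take $v>0$. In the coordinate $s=(v/D)(x-vt)$, the wave has period $v\lambda/D$. Integrating Eq. (1) once gives $\mu'=-D(\phi-\bar\phi)$ and $\nu'=-D\psi$, where a prime denotes $d/ds$. With $y=\mu+D\bar\phi$, we obtain

$$
u'=y-u+(b-D)\phi,\qquad y'=-D(\phi-\bar\phi),\tag{10}
$$

$$
\kappa\,(v/D)^2\,\phi''=f(\phi)-u.\tag{11}
$$

Conversely, a periodic solution of Eqs. (10) and (11) yields a traveling wave with $\psi=(u-\mu-b\phi)/a$.

For long waves we expect $v\to0$, so that $f(\phi)=u$. We select the root $\phi=g(u)$ that has the sign of $u$. It is the global minimizer of $V(\phi)-u\phi$. The function $g$ is odd and increasing, and for $b<1$ it jumps from $-\phi_*$ to $\phi_*$ at $u=0$. Equation (10) then closes:

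$$
\boxed{\;u'=y-N(\phi),\qquad y'=-D(\phi-\bar\phi),\qquad \phi=g(u),\;}\tag{12}
$$

where $N(\phi)=\phi^3-(1-D)\phi$.

This is a Liénard oscillator with FitzHugh–Nagumo nullclines. Oscillator analogies for NRCH models were drawn in Refs. [2,4]. Equation (12) differs from these in that its orbit is the actual spatial profile of the wave, as we now state.

### B. Existence and speed

**Result 3.** *Let $D<\min(a,1)$, and let either $\bar\phi=0$ or $|\bar\phi|<\phi_*$.*

*(i) Equation (12) has an attracting cycle that crosses $u=0$ transversally, twice per period. If $\bar\phi=0$ or $b\le(2+D)/3$, there is exactly one transversal cycle.*

*(ii) Let $T$ be the period of such an attracting cycle. For every sufficiently large $\lambda$, Eq. (1) has a smooth traveling wave of minimal period $\lambda$, and*

$$
\lim_{\lambda\to\infty}v\lambda=D\,T.\tag{13}
$$

*As functions of $\xi=(x-vt)/\lambda$, the profiles $\phi$ are uniformly bounded. They converge to the profile $g(u(T\xi))$ of the cycle wherever $u\neq0$.*

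Part (i) is proved in Appendix A and part (ii) in Appendix B. The limit (13) does not depend on $\kappa$.

Together with Result 2, this settles the existence problem for equal mixtures. Periodic traveling waves exist if and only if $D<\min(a,1)$, and they then exist at all large wavelengths. For $b<1$ these waves have two sharp interfaces per period. For $b\ge1$ their limiting profile is continuous, so they have no interfaces at all.

### C. Closed forms

We evaluate $S=DT=\lim v\lambda$ in three regimes. In each of them the cycle is unique, and $\lambda\to\infty$ is taken first.

*Weak coupling.* Let $D\to0$ at fixed $\beta=a^2/D^2>1$. After dividing $u$ and $y$ by $D$, Eq. (12) tends to the same system with $\phi=\operatorname{sgn}u$. Appendix A applies to this system unchanged. The return maps converge, and hence so do the cycles.

In the limit, the two phases last $T_\pm=T(1\pm\bar\phi)/2$. The combination $Z=(u-y)/D+\bar\phi$ obeys $Z'=\beta\phi-Z$. Its periodic solution rises by $4\beta/[\coth(T_+/2)+\coth(T_-/2)]$ during the positive phase. Since $u=0$ at both ends of that phase, the rise equals the drop $(1-\bar\phi)T_+$ of $y/D$. Therefore

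$$
\frac{a^2}{D^2}=\frac{T(1-\bar\phi^2)}{8}\left[\coth\frac{T(1+\bar\phi)}4+\coth\frac{T(1-\bar\phi)}4\right].\tag{14}
$$

Sharp-interface laws were derived in Refs. [6,7]. We have not compared them with Eq. (14) term by term, and we claim no priority for this square-wave formula.

*Near onset.* Let $a\downarrow D$ at fixed $D<1$ and $\bar\phi^2<1-D$. At $a=D$, the energy in Eq. (A1) decreases on every turn. By continuity of the return map, the cycle therefore shrinks to the origin. Since $|y'|$ is bounded below, $T\to0$. The profile tends to a square wave with values $\pm\sqrt{1-D}$ and mean $\bar\phi$.

The sum rule (9) passes to the limit $\lambda\to\infty$, where it reads

$$
(\beta-1)\sum_{n\neq0}|\phi_n|^2=\beta\sum_{n\neq0}\frac{|\phi_n|^2}{1+(2\pi n/T)^2}.
$$

For the square wave, the weighted average of $(2\pi n)^{-2}$ is $[1-\bar\phi^2/(1-D)]/48$. Hence

$$
S\simeq\sqrt{\frac{48\,(a^2-D^2)}{1-\bar\phi^2/(1-D)}}.\tag{15}
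$$

This confirms the square-root onset in Eq. (2). It corrects both the prefactor and the dependence on composition.

*Slow diffusion at finite coupling.* Let $D\to0$ at fixed $b$. We assume either $\bar\phi=0$, or $b<2/3$ and $|\bar\phi|<\phi_*$. Then $y$ is slow and the cycle is a relaxation oscillation [11].

At frozen $y$ the equation for $u$ is scalar. Its attracting equilibria are the points of $y=\phi^3-\phi$ with $|\phi|>\phi_0$, where

$$
\phi_0=\max\big(\phi_*,\,1/\sqrt3\big).
$$

The orbit descends the positive branch until it ends at $\phi_0$. This happens on the line $u=0$ if $b<2/3$, and at a fold otherwise. The orbit then jumps at constant $y$, in a time $o(1/D)$, to the only remaining equilibrium $-\phi_1$. Solving $\phi_1^3-\phi_1=\phi_0-\phi_0^3$ gives

$$
\phi_1=\tfrac12\Big(\phi_0+\sqrt{4-3\phi_0^2}\Big).
$$

We integrate $D\,ds=-dy/(\phi-\bar\phi)$ along both branches and find

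$$
S\to\int_{\phi_0}^{\phi_1}\frac{2\phi\,(3\phi^2-1)}{\phi^2-\bar\phi^2}\,d\phi
=3(\phi_1^2-\phi_0^2)-(1-3\bar\phi^2)\ln\frac{\phi_1^2-\bar\phi^2}{\phi_0^2-\bar\phi^2}.\tag{16}
$$

For equal mixtures this grows as $4b$ at small $b$ and then saturates:

$$
S\to3-2\ln2\approx1.61\qquad\text{for all }b\ge2/3.\tag{17}
$$

The constant is the one in the period of the van der Pol relaxation oscillator. In the same limit, Eq. (2) gives $v\lambda\to0$, while Eq. (14) gives $v\lambda\to4b$ for every $b$. The saturation arises because the density varies by a finite amount within each domain, and this variation cannot extend past the fold.

## V. Breakdown of multistability

**Result 4.** *In addition to the assumptions of Result 3, let*

$$
3\phi_*^2+2a<1+D.\tag{18}
$$

*For all large $\lambda$, the waves of Result 3 are linearly unstable to mass-conserving perturbations of period $\lambda$. Their growth rate stays bounded away from zero as $\lambda\to\infty$.*

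For $\bar\phi=0$ and $D=0.1$, a value used in Ref. [4], this covers $0.29\le a<0.55$. The stability of all wavelengths, inferred there from simulations, thus fails for this family of waves.

Condition (18) says that a uniform state at density $\phi_*$ has a real growing mode. The part of the wave with densities near $\pm\phi_*$ has a length proportional to $\lambda$, while the drift slows down as $1/\lambda$. A related size-dependent instability of stationary domains was found numerically by Greve *et al.* [12].

A local instability does not by itself imply an unstable eigenvalue, because growth may be only convective [13]. Appendix C establishes the eigenvalue by adapting the Yang–Lee argument [14] to a Fredholm determinant.

## VI. Conclusion

The line $a=D$ is an exact nonlinear threshold of the minimal NRCH model. Beyond it, the interface mode bounds the speed of every periodic wave, and the period of a planar oscillator gives the speed of the long waves constructed here. This description covers sharp and smooth profiles alike, and it predicts a saturation of the speed that square-wave profiles cannot produce.

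Several questions remain open. We have not proved that long waves are stable where Eq. (18) fails, and we have not estimated how large $\lambda$ must be in Results 3 and 4. Our uniqueness statement concerns the oscillator, so Eq. (1) may have further waves of the same period. For unequal mixtures, our existence proof is restricted to the interior of the binodal.

## Appendix A: The limit cycle

Under the assumptions of Result 3, $\phi-\bar\phi$ has the sign of $u$. Define $y_*=(b-D)\phi_*\ge0$, so that $N(\pm\phi_*)=\mp y_*$. Orbits cross $u=0$ transversally, to the right for $y>y_*$ and to the left for $y<-y_*$. Using $u$ as the independent variable shows that they continue uniquely and continuously through these crossings.

We will use the energy balance

$$
E=\frac{y^2}2+D\int_0^u(g-\bar\phi),\qquad dE=N\,dy=-DN(\phi)(\phi-\bar\phi)\,ds.\tag{A1}
$$

If $\phi_*=0$, then $\bar\phi=0$, and $E$ increases near the origin.

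### 1. Return map

Start at $(0,y_0)$ with $y_0>y_*$. While $u>0$, the variable $y$ decreases, and $u$ stays bounded because $N\to\infty$. Wherever $u'=0$ we have $u''=y'<0$, so $u$ has at most one extremum.

Suppose the orbit stayed in $u>0$ forever. Then $y$ would be bounded below, since otherwise $u'\to-\infty$. The orbit would converge to a point with $\phi=\bar\phi$ and $y=N$. For $\phi_*>0$ there is no such point. For $\phi_*=0$ it is the origin, which repels.

The orbit therefore returns to $u=0$ at some $y_1\le-y_*$. Equality is impossible. For $\phi_*>0$ it would give $u'=0$ and $u''<0$ on arrival, and for $\phi_*=0$ it would mean reaching the origin. The half-plane $u<0$ is treated in the same way. We obtain a continuous increasing return map $P$ on $(y_*,\infty)$.

### 2. Existence

Near $y_*$ we have $P(y)>y$. If $\phi_*>0$, the construction above extends continuously to $y_0=y_*$ and gives $P(y_*)>y_*$. If $\phi_*=0$, the claim follows because $E$ increases on its small sublevel sets.

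For large $y_0$ we have $|y_1|<y_0$. Suppose otherwise, and fix a strip $0\le u\le u_1$ beyond which $N\ge1$. The orbit crosses this strip twice at large $|y|$, where $dy/du$ is small. These crossings contribute $o(1)$ to $\int N\,dy$. Nearly all of the decrease in $y$ thus occurs where $N\ge1$. Then $y_1^2-y_0^2=2\int N\,dy<0$, a contradiction. The second half-turn is analogous, so $P(y)<y$ for large $y$.

For $b<1$, the map $P$ is analytic and has finitely many fixed points. For $b\ge1$ we have $\bar\phi=0$, and the fixed point is unique by the argument below. In both cases $P(y)-y$ changes sign from positive to negative at some isolated zero $Y$. This is an attracting cycle.

### 3. Uniqueness

We adapt the classical Liénard comparison [15]. By Eq. (A1), every cycle satisfies

$$
\oint(N-c)\,dy=0\qquad\text{for any constant }c.\tag{A2}
$$

Suppose a cycle $\Gamma_1$ lies inside another cycle $\Gamma_2$. We first find $c$, and values $u_-<0<u_+$ reached by $\Gamma_1$, with two properties:

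- On $[u_-,u_+]$, we have $(N-c)\operatorname{sgn}u\le0$.
- Outside this strip, $(N-c)\operatorname{sgn}u$ is positive and increases with $|u|$.

If $\bar\phi=0$, take $c=0$ and $g(u_\pm)=\pm\sqrt{1-D}$. Here $P$ is the second iterate of the increasing map $y_0\mapsto|y_1|$, so every cycle is symmetric under $(u,y)\to(-u,-y)$. Equation (A2) forces $\Gamma_1$ to leave the strip, and by symmetry it does so on both sides.

If $b\le(2+D)/3$, then $3\phi_*^2\ge1-D$, so $N(g(u))$ increases on each half-line. Let $N_+>-y_*$ be its maximum on the right half of $\Gamma_1$, and $N_-<y_*$ its minimum on the left half. If $N_+\le N_-$, the integrand of Eq. (A2) with $c=N_+$ would have one sign. Hence $N_-<N_+$, and we can choose $c\in(N_-,N_+)\cap(-y_*,y_*)$. The two solutions of $N(g(u))=c$ are the required $u_\pm$.

We now compare Eq. (A2) on the two cycles. Inside the strip, the integrand equals

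$$
\frac{D\,|(N-c)(\phi-\bar\phi)|}{|y-N|}\,|du|.
$$

It is smaller on $\Gamma_2$, where $|y-N|$ is larger. Outside the strip, the integrand equals $-|N-c|\,|dy|$. There $\Gamma_2$ covers a larger range of $y$ and has larger $|N-c|$ at equal $y$. The integral is therefore strictly smaller on $\Gamma_2$, so it cannot vanish on both cycles. ∎

## Appendix B: Construction of the traveling waves

We first confine $\phi$ to a thin neighborhood of the graph of $g$ and solve the modified problem with Schauder's theorem. We then show that the confinement is inactive. Set $\varepsilon=\sqrt\kappa/\lambda$, so that Eq. (11) reads $\varepsilon^2\partial_\xi^2\phi=f(\phi)-u$.

### 1. Confined dynamics

For small $\delta>0$, define the locally Lipschitz functions

$$
g^+(u)=\delta+\frac1\delta\int_u^{u+\delta}g,\qquad g^-(u)=-\delta+\frac1\delta\int_{u-\delta}^ug.
$$

Since $g$ is increasing,

$$
g(u)+\delta\le g^+(u)\le g(u+\delta)+\delta,
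$$

and similarly for $g^-$. Let $\Pi(\phi,u)$ be the point of $[g^-(u),g^+(u)]$ nearest to $\phi$.

Choose a small closed interval $J$ around $Y$ that $P$ maps into its interior. Given any continuous function $\phi(s)$, solve Eq. (10) with $\phi$ replaced by $\Pi(\phi,u)$, starting from $(0,y_0)$ with $y_0\in J$.

As $\delta\to0$, this solution converges to that of Eq. (12) over a full turn, uniformly in $y_0$ and in the function $\phi$. Indeed, away from $u=0$ the vector fields converge uniformly to a Lipschitz field. Near $u=0$ we have $|\Pi|\le\phi_*+o(1)$, while $|y|$ exceeds $y_*$ by a fixed margin. Hence $|u'|$ is bounded below, and a thin strip $|u|\le\rho$ is crossed monotonically in a time $O(\rho)$.

For small $\delta$, the solution therefore completes one turn at a time $\hat\tau$, with $y(\hat\tau)\in J$. Both quantities depend continuously on the data. All return times lie in a compact interval $K\subset(0,\infty)$, which shrinks to $\{T\}$ as $|J|,\delta\to0$. We fix a strip width $\rho$ as above and take $\delta<\rho$. If $b<1$, we also take $\delta<\phi_*/3$.

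### 2. Fixed point

Choose $R$ such that $|u|\le f(R)$ and $|g^\pm(u)|<R$ on all these solutions. Choose $\Lambda>0$ larger than the maximum of $f'$ on $[-R,R]$. Let $B$ be the set of continuous 1-periodic functions $\phi(\xi)$ with $|\phi|\le R$.

Given $(y_0,\tau,\phi)\in J\times K\times B$, run the confined dynamics with input $\phi(s/\tau)$. Let $\hat\phi$ be the 1-periodic solution of

$$
-\varepsilon^2\partial_\xi^2\hat\phi+\Lambda\hat\phi=\big[\Lambda\Pi-f(\Pi)+u\big]_{s=\hat\tau\xi},\qquad0\le\xi<1.
$$

The function $\Lambda\phi-f(\phi)$ is odd and increasing on $[-R,R]$, so the right side is bounded by $\Lambda R$. The maximum principle gives $|\hat\phi|\le R$. At fixed $\varepsilon$, the functions $\hat\phi$ are also bounded in $C^1$.

Thus $(y_0,\tau,\phi)\mapsto(y(\hat\tau),\hat\tau,\hat\phi)$ is a continuous compact map of a closed convex set into itself. By Schauder's theorem it has a fixed point. This is a periodic solution of the confined Eq. (10) together with

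$$
\varepsilon^2\partial_\xi^2\phi=\hat f(\phi,u)-u,\qquad \hat f=f(\Pi)+\Lambda(\phi-\Pi).\tag{B1}
$$

On $[-R,R]$, we have $\hat f\ge f$ above $g^+$, $\hat f\le f$ below $g^-$, and $\hat f=f$ in between.

### 3. The confinement is inactive

Fix $\delta$ and let $\varepsilon\to0$. The functions $u(\xi)$ are uniformly Lipschitz. Magnify Eq. (B1) by $1/\varepsilon$ around any sequence of points. A subsequence converges locally in $C^2$ to a solution on the whole line of

$$
\ddot\chi=\hat f(\chi,u_0)-u_0,\qquad|\chi|\le R,\tag{B2}
$$

with constant $u_0$. Such a solution lies between the smallest and largest zeros of the right side, since it is strictly convex above them and strictly concave below them.

If $b\ge1$, then $\hat f$ is strictly increasing, and $\chi\equiv g(u_0)$. Thus $\phi-g(u)\to0$ uniformly, and $\Pi=\phi$ for small $\varepsilon$.

Now let $b<1$. At $u=0$, the roots $0,\pm\phi_*$ of $f=u$ lie strictly inside $[g^-,g^+]$. The same holds for $|u|\le\delta_1$, with some $\delta_1\in(0,\delta)$. These roots are then the only zeros in Eq. (B2). Hence, for small $\varepsilon$, we have $\Pi=\phi$ wherever $|u|\le\delta_1$.

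It remains to treat the interval on which $u\ge\delta_1$; the interval with $u\le-\delta_1$ is analogous. At a point where $u$ is maximal, $u>\delta$ and so $g^-\ge\phi_*-\delta>\phi_*/\sqrt3$. There $\hat f$ is strictly increasing, and the magnified solution tends to the constant $g(u_0)$.

Suppose that $|\phi-g(u)|$ reaches $\delta/2$ in this interval along a sequence $\varepsilon\to0$. Magnify around the point nearest to the maximum at which this happens. By the preceding paragraph, its distance from the maximum is much larger than $\varepsilon$. The limit therefore has $u_0\ge\delta_1$ and $|\chi(0)-g(u_0)|=\delta/2$, and it satisfies $|\chi-g(u_0)|\le\delta/2$ on a half-line.

In this window $\hat f=f$ and $f'>0$. Along the half-line we thus have $\chi\to g(u_0)$ and $\dot\chi\to0$. The first integral of Eq. (B2) gives

$$
\tfrac12\dot\chi^2=\int_{g(u_0)}^{\chi}(\hat f-u_0)\;\ge\;\int_{g(u_0)}^{\chi}(f-u_0).
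$$

The last expression is positive for $\chi\ne g(u_0)$, because $g(u_0)$ is the strict global minimizer of $V(\chi)-u_0\chi$. So $\chi$ can neither stop nor turn, and it leaves $[-R,R]$. This is a contradiction.

Hence $\Pi=\phi$ everywhere for small $\varepsilon$. The fixed point solves Eqs. (10) and (11) with $v=D\tau/\lambda$, and it is smooth. Since $u$ has exactly two zeros per period and changes sign at each, the period $\lambda$ is minimal.

Finally, let $|J|$ and $\delta$ tend to zero slowly enough as $\lambda\to\infty$. Then $\tau\to T$, the pair $(u,y)$ converges to the cycle, and $\phi\in[g^-(u),g^+(u)]$ converges as claimed. ∎

## Appendix C: Instability of long waves

### 1. Fredholm determinant

Let $W=3\phi^2-1$ on the wave, and let $W_0(\xi)$ be its limit. Then $\inf W_0=W_*=3\phi_*^2-1$. Let $G$ be the Fourier multiplier that vanishes at $q=0$ and otherwise equals

$$
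G(q)=\Big[\kappa q^2+m\Big(\frac{\sigma-ivq}{q^2}\Big)\Big]^{-1}.
$$

By Eq. (6), a number $\sigma$ with $\operatorname{Re}\sigma>0$ is a growth rate in the comoving frame if $1+GW$ has a kernel.

Since $\operatorname{Re}m(\omega)\ge\operatorname{Re}\omega$ in the right half-plane,

$$
|G(q)|\le\big(\kappa q^2+\operatorname{Re}\sigma/q^2\big)^{-1}.\tag{C1}
$$

The trace norm of $GW$ is therefore at most $C\lambda$, locally uniformly in $\sigma$. By the standard properties of Fredholm determinants [16], $\Delta(\sigma)=\det(1+GW)$ is analytic, obeys $|\Delta|\le e^{C\lambda}$, and vanishes exactly when $1+GW$ has a kernel.

### 2. Limit at large growth rates

Define $h(q,\sigma)=\kappa q^2+m(\sigma/q^2)$. We claim that for large real $\sigma$,

$$
\frac{\ln\Delta}{\lambda}\to U(\sigma)=\int_0^1d\xi\int\frac{dq}{2\pi}\,\ln\Big(1+\frac{W_0(\xi)}{h(q,\sigma)}\Big).\tag{C2}
$$

For large $\operatorname{Re}\sigma$, Eq. (C1) gives $\|GW\|\le\frac12$. Then

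$$
\ln\Delta=\sum_{n\ge1}\frac{(-1)^{n+1}}n\operatorname{tr}(GW)^n,
$$

with terms bounded by $C\lambda2^{-n}$. It suffices to show that

$$
\frac1\lambda\operatorname{tr}(GW)^n\to\int\frac{dq}{2\pi}\,h^{-n}\int_0^1W_0^n\,d\xi.
$$

Because $v\to0$, we have $G\to1/h$, dominated by Eq. (C1). For $n=1$ the trace factorizes exactly, and the claim follows. For $n\ge2$, first replace $W$ by a fixed trigonometric polynomial $\tilde W(\xi)$. The trace is then a finite combination of Riemann sums with wavenumber shifts $O(1/\lambda)$, and the claim follows again.

Now take $\tilde W$ to be a Fejér mean of $W_0$. The Hilbert–Schmidt norm obeys

$$
\|G(W-\tilde W)\|_{\rm HS}^2=\sum_q|G(q)|^2\int_0^1|W-\tilde W|^2d\xi.
$$

The replacement therefore changes $\lambda^{-1}\operatorname{tr}(GW)^n$ by at most $C_n\|W-\tilde W\|_{L^2}$. This can be made arbitrarily small for large $\lambda$, since $W\to W_0$ in $L^2$. Equation (C2) follows.

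### 3. Singularity of the limit

Define

$$
\sigma_c=\sup\big\{\sigma>0:\ \min_q h(q,\sigma)+W_*\le0\big\}.
$$

At $q^2=\sigma/(a-D)$ we have $h=2a-D+\kappa\sigma/(a-D)$, so Eq. (18) gives $\sigma_c>0$. The bound $h\ge2\sqrt{\kappa\sigma}$ gives $\sigma_c<\infty$. The integral $U$ is real-analytic for $\sigma>\sigma_c$, with

$$
U''=\int_0^1d\xi\int\frac{dq}{2\pi}\left[\frac{\partial_\sigma^2h}{h+W_0}-\frac{(\partial_\sigma h)^2}{(h+W_0)^2}-\partial_\sigma^2\ln h\right].
$$

At $\sigma_c$, the rational function $h+W_*$ is nonnegative and has finitely many zeros $q_c$. At these zeros $\partial_qh=0$, which implies $\partial_\sigma h=\kappa q_c^2/\sigma_c>0$. Near them, the integrand is thus at most $C-c/(h+W_0)^2$ with $c>0$. Away from them, it has an integrable bound that is uniform as $\sigma\downarrow\sigma_c$.

The cycle has $u=0$ at $\xi=0$. Since $g(u)^2-\phi_*^2\le C|u|^{2/3}$ and $u$ is Lipschitz, at $\sigma_c$ we have, near $q_c$,

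$$
h+W_0\le C\big[(q-q_c)^2+|\xi|^{2/3}\big].
$$

The integral of $(h+W_0)^{-2}$ therefore diverges at least as fast as $\int d\xi/|\xi|$. By Fatou's lemma, $U''\to-\infty$ as $\sigma\downarrow\sigma_c$.

### 4. Existence of a growing mode

Fix $\sigma_1\in(0,\sigma_c)$. Suppose that $\Delta$ has no zeros in the half-plane $\operatorname{Re}\sigma>\sigma_1$ along a sequence $\lambda\to\infty$. The functions $\Delta^{1/\lambda}$ are then analytic and locally bounded there. By Eq. (C2), they converge on a real half-line.

Vitali's theorem gives an analytic limit on the whole half-plane, and by Hurwitz's theorem this limit has no zeros. Its logarithm continues $U$ analytically through $\sigma_c$, which contradicts $U''\to-\infty$. Hence, for every large $\lambda$, there is a growth rate with $\operatorname{Re}\sigma>\sigma_1$. ∎

## References

[1] Z. You, A. Baskaran, and M. C. Marchetti, Proc. Natl. Acad. Sci. U.S.A. **117**, 19767 (2020).

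[2] S. Saha, J. Agudo-Canalejo, and R. Golestanian, Phys. Rev. X **10**, 041009 (2020).

[3] T. Frohoff-Hülsmann and U. Thiele, Phys. Rev. Lett. **131**, 107201 (2023).

[4] F. Brauns and M. C. Marchetti, *Nonreciprocal pattern formation of conserved fields*, Phys. Rev. X **14**, 021014 (2024); arXiv:2306.08868.

[5] T. Frohoff-Hülsmann, M. P. Holl, E. Knobloch, S. V. Gurevich, and U. Thiele, Phys. Rev. E **107**, 064210 (2023).

[6] D. Gomez, Y. Mori, and S. Strikwerda, *Sharp interface dynamics in a minimal non-reciprocal Cahn–Hilliard system*, preprint (2025).

[7] D. Zhou and E. Frey, *Duality between chemical potential dynamics and reaction-diffusion systems*, arXiv:2605.15158.

[8] T. Şengül, *Mean densities and wave selection at the conserved-Hopf onset of the nonreciprocal Cahn–Hilliard model*, arXiv:2612.35708.

[9] E. Yanagida, J. Differential Equations **179**, 311 (2002).

[10] C.-N. Chen, S. Jimbo, and Y. Morita, Nonlinearity **28**, 1003 (2015).

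[11] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

[12] D. Greve, G. Lovato, T. Frohoff-Hülsmann, and U. Thiele, *Coexistence of uniform and oscillatory states resulting from nonreciprocity and conservation laws*, arXiv:2402.08634.

[13] B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).

[14] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952).

[15] N. Levinson and O. K. Smith, Duke Math. J. **9**, 382 (1942).

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005), Chap. 3.
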